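\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\AAA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wit}{\widetilde}
\newcommand{\wih}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lac}{{\operatorname{lac}}}
\newcommand{\Wh}{{\operatorname{Wh}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Variation for ball averages and the ratio ergodic theorem]
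{Variation for ball averages with respect to arbitrary measures and the ratio ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational and jump inequalities are proved for ball averages with respect to an arbitrary Radon measure in $\R^d$, and for the ratio ergodic averages of non-singular $\Z^d$-actions. Along lacunary radii they hold with universal constants. Over all radii in $[1,R]$ the $\rho$-variation costs a factor $(\log\log R)^{1/\rho}$, which is optimal for Euclidean balls when $d\geq2$. For doubling measures the full inequalities hold without any annular decay.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give sharp quantitative forms of the Besicovitch differentiation theorem and of Hochman's multiparameter ratio ergodic theorem. Both theorems assert that certain averages over balls converge, with no regularity assumption on the measure. We determine how much these averages can fluctuate.

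Let $|\cdot|$ be any norm in $\R^d$, and let $B(x,r)$ denote its closed balls. Given a Radon measure $\mu$, a real Radon measure $\nu$ and $x\in\supp\mu$, put
$$A_r\nu(x):=\frac{\nu(B(x,r))}{\mu(B(x,r))},\qquad A_rf:=A_r(f\mu),\qquad \AAA:=\{A_r\}_{r>0}.$$
For a family of real numbers $a=\{a_r\}$, a set of indices $\Sigma$ and $\rho\geq1$, the $\rho$-variation of $a$ on $\Sigma$ is
$$\VV^\Sigma_\rho(a):=\sup_{r_0<\dots<r_N,\ r_i\in\Sigma}\bigg(\sum_{i=1}^N|a_{r_i}-a_{r_{i-1}}|^\rho\bigg)^{1/\rho}.$$
For $\lambda>0$, the number of $\lambda$-jumps $N_\lambda^\Sigma(a)$ is the supremum of those $N$ for which there are $s_1<r_1\leq s_2<r_2\leq\dots\leq s_N<r_N$ in $\Sigma$ with $|a_{r_i}-a_{s_i}|>\lambda$ for all $i$. The $2$-variation of $\AAA$ is unbounded already for Lebesgue measure (see \cite{JW}), and jumps are its usual substitute. To treat both notions at once, we write
$$\WW^\Sigma_\rho:=\VV^\Sigma_\rho\quad\text{if }\rho>2,\qquad\WW_2^\Sigma:=\lambda\big(N^\Sigma_\lambda\big)^{1/2}.$$
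All the estimates for $\WW_2^\Sigma$ will be uniform in $\lambda$. We omit $\Sigma$ when it is the whole index set. A set $\Sigma\subset(0,\infty)$ is \emph{lacunary} if $r\geq2s$ whenever $r,s\in\Sigma$ and $r>s$, and $\WW_\rho^\lac$ is the supremum of $\WW_\rho^\Sigma$ over all lacunary sets. Thus in $(\WW_\rho^\lac\circ\AAA)f(x)$ the radii may depend on $x$.

For an operator $\Phi$ and $1<p<\infty$, let $[\Phi]_p$ be the best constant in $\|\Phi f\|_{L^p(\mu)}\leq C\|f\|_{L^p(\mu)}$. Let $[\Phi]_1$ be the best constant in $\|\Phi\nu\|_{L^{1,\infty}(\mu)}\leq C\|\nu\|$, where $\nu$ ranges over the space $M(\R^d)$ of finite real Radon measures. The main result is the following.

\begin{theorem}\label{main}
Let $\rho\geq2$ and $1\leq p<\infty$. There is a constant $C$, depending only on $d$, $p$ and $\rho$, such that for every norm and every Radon measure $\mu$ in $\R^d$:
\begin{itemize}
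\item[$(a)$] $[\WW^\lac_\rho\circ\AAA]_p\leq C$.
\item[$(b)$] $[\WW^{[1,R]}_\rho\circ\AAA]_p\leq C(\log\log R)^{1/\rho}$ for all $R\geq16$.
\item[$(c)$] $[\WW_\rho\circ\AAA]_p\leq C(\log D)^{1/\rho}$ whenever $D\geq2$ and
\begin{equation}\label{doubling}
\mu(B(x,2r))\leq D\,\mu(B(x,r))\quad\text{for all }x\in\supp\mu,\ r>0.
\end{equation}
\end{itemize}
\end{theorem}

Inequalities of this type originate in martingale theory \cite{Lepingle,PX}. For Lebesgue measure they are due to Bourgain \cite{Bourgain} and to Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW,JRW}; see also \cite{JSW}. The closest results for other measures are those of Zorin-Kranich \cite{ZK}, on Ahlfors-David regular spaces, and of Hong and Liu \cite{HL}, on groups. These works assume an annular decay condition, of the form
\begin{equation}\label{decay}
\mu\big(B(x,r+s)\setminus B(x,r)\big)\leq C(s/r)^\varepsilon\mu(B(x,r)),\qquad 0<s\leq r,
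\end{equation}
at the relevant scales, and use it to obtain almost orthogonality. Condition \eqref{decay} implies \eqref{doubling}, but it fails for a measure as simple as the length on the union of a circle and one of its diameters.

In contrast, by the covering theorems of Besicovitch and Morse \cite{Morse}, the maximal inequality and the differentiation theorem hold for every Radon measure. There is a parallel gap in ergodic theory. Let $\{T^u\}_{u\in\Z^d}$ be a non-singular action on a $\sigma$-finite measure space $(X,\pi)$, let $w_u:=d(\pi\circ T^u)/d\pi$, and consider
$$H_rf:=\frac{\sum_{|u|\leq r}w_u\,f\circ T^u}{\sum_{|u|\leq r}w_u},\qquad\HH:=\{H_r\}_{r>0}.$$
Hopf's ratios for a pair of functions $f$ and $g>0$ are obtained on replacing $\pi$ by $g\pi$ and $f$ by $f/g$. The maximal inequality for such ratios goes back to Becker \cite{Becker}. Their convergence was proved by Feldman \cite{Feldman}, for cubes and conservative generators, and by Hochman \cite{Hochman} for every norm; see \cite{DJ} for rectangles. These proofs rest on a density argument and do not bound the fluctuations. Universal bounds are known for one-sided sums in one parameter, by Bishop \cite{Bishop}, and for $\Z^d$-actions with $w_u\equiv1$, by Kalikow and Weiss \cite{KW} and by \cite{JRW}. To our knowledge, the following question had not been answered for $d\geq2$, even along the radii $2^k$.

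\begin{question}\label{question}
Do the variational and jump inequalities hold for the averages $\AAA$ of an arbitrary Radon measure, and for the averages $\HH$ of an arbitrary non-singular action?
\end{question}

Theorem \ref{main}$(a)$ gives a positive answer along lacunary radii. For unrestricted radii the answer is negative, and the losses in $(b)$ and $(c)$ are the true ones.

\begin{theorem}\label{sharp}
Let $d\geq2$, $\rho\geq2$ and $1\leq p<\infty$. The following holds for some absolute constant $c>0$.
\begin{itemize}
\item[$(a)$] For the Euclidean norm and every large $R$, there is a finitely supported measure such that $[\WW_\rho^{[1,R]}\circ\AAA]_p\geq c(\log\log R)^{1/\rho}$.
\item[$(b)$] If the unit ball is not a polytope, then for every large $D$ there is a finitely supported measure satisfying \eqref{doubling} such that $[\WW_\rho\circ\AAA]_p\geq c(\log D)^{1/\rho}$. Moreover, there are a finite measure $\mu$ and a set $Y$ such that $(\WW_\rho\circ\AAA)\chi_Y\notin L^{1,\infty}(\mu)$ for all $2\leq\rho<\infty$.
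\end{itemize}
\end{theorem}

Transference gives the corresponding answer in ergodic theory.

\begin{corollary}\label{ergodic}
For every norm and every non-singular $\Z^d$-action, the estimates $(a)$ and $(b)$ of Theorem \ref{main} hold for $\HH$, in $L^p(\pi)$ for $1<p<\infty$ and from $L^1(\pi)$ to $L^{1,\infty}(\pi)$. For the Euclidean norm and $d\geq2$, the supremum over all actions of the best constant in $(b)$ is comparable to $(\log\log R)^{1/\rho}$ as $R\to\infty$.
\end{corollary}

If $a_r$ has no finite limit as $r\to\infty$, then for some $\varepsilon>0$ and every $r$ there is $s\geq2r$ with $|a_s-a_r|>\varepsilon$, and so $\WW_\rho^\lac(a)=\infty$. Hence the corollary implies that $H_rf$ converges almost everywhere along \emph{all} radii, with no appeal to a dense class. We leave one case undecided. When the unit ball is a polytope all our upper bounds apply, but we do not know whether the factors in Theorem \ref{main}$(b)$ and $(c)$ are necessary.

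Our argument has some features in common with the work of Mas and Tolsa \cite{MT} on the variation for singular integrals on uniformly rectifiable sets, where \eqref{decay} also fails. They isolate the cubes which meet the boundary of an annulus, and control them by means of a corona decomposition, using an estimate for annuli that holds inside each tree. Their trees come from approximation by Lipschitz graphs, which is not available for a general measure. We build the trees from the averaging sets themselves, stopping whenever a fixed weight of boundaries has been left behind. Convexity then gives an annuli estimate (Lemma \ref{annuli}), which says that a typical point of a ball stays close to its boundary through only a few trees. Orthogonality of the stopped martingale takes the place of the packing condition. The comparison with a martingale follows \cite{JKRW,JRW}. The observation that the geometry behind Besicovitch's theorem prevents mass from concentrating on many spheres is due to Hochman \cite{Hochman}.

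\section{Preliminaries and auxiliary results}

\subsection{Notation and terminology}
Functions are real valued. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending at most on $d$, $p$ and $\rho$. It is important that implicit constants never depend on $\mu$. If $0<\mu(E)<\infty$, we set $m_E\nu:=\nu(E)/\mu(E)$. An operator defined on measures acts on a function $f$ through $f\mu$, and $\|f\|_p$ is the norm in $L^p(\mu)$. Since $A_r\nu(x)$ is right continuous in $r$, the suprema in the introduction reduce to countable ones and define measurable functions.

Let $|\cdot|_\infty$ be the maximum norm. By John's theorem and a linear change of variables, in Sections \ref{secL2} to \ref{secmain} and in the present one we may assume that
\begin{equation}\label{john}
x+[-r,r]^d\subset B(x,r)\subset x+[-dr,dr]^d.
\end{equation}
We put $I_k:=[3\cdot2^{-k},6\cdot2^{-k})$, and we let $h$ be the least integer such that $2^h>12d(2d+1)$.

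\subsection{Dyadic lattices}
A \emph{lattice} $\DD=\bigcup_{k\geq0}\DD_k$ is a translate of the family of cubes $2^{-k}(u+[0,1)^d)$, with $u\in\Z^d$ and $k\geq0$. A cube $Q\in\DD_k$ has generation $k_Q:=k$, side length $\ell(Q):=2^{-k}$ and center $z_Q$. For $t>1$, $tQ$ is the closed concentric cube of side length $t\ell(Q)$. The cube of $\DD_k$ containing $x$ is $\Delta_k(x)$, and
$$E_k\nu(x):=m_{\Delta_k(x)}\nu,\qquad\EE:=\{E_k\}_{k\geq0}.$$
We ignore the $\mu$-null set of points which lie in some cube of measure zero.

If $k_Q\geq h$, let $\wih Q$ be the cube of generation $k_Q-h$ containing $Q$, and let
$$\KK(Q):=\{K\subset\R^d:\,K\text{ is a convex Borel set and }5Q\subset K\subset\wih Q\}.$$
Either $\KK(Q)$ is empty or it contains $\wih Q$. A supremum over the empty family is understood to be zero. We also set
$$\DD^*:=\{Q\in\DD:\,k_Q\geq h,\ \mu(Q)>0\},\qquad Q^v:=Q+\ell(Q)v\quad(v\in\Z^d).$$
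The cube $\wih Q$ is covered by the disjoint cubes $Q^v$ with $v$ in the finite set
$$V:=\{v\in\Z^d:\,|v|_\infty<2^h\}.$$

For $0\leq j\leq2d$, let $\DD^j$ be the standard lattice translated by $\frac{j}{2d+1}(1,\dots,1)$. Objects associated with $\DD^j$ carry the superscript $j$. Given $x\in\R^d$ and $k\geq h$, we call $j$ \emph{good} for $(x,k)$ if $B(x,r)\in\KK(\Delta_k^j(x))$ for all $r\in I_k$. The next lemma is a version of the familiar shifting trick (see \cite{Mei}).

\begin{lemma}\label{shift}
At least $d+1$ indices are good for $(x,k)$. Consequently, for any $k,l\geq h$, some index is good for both $(x,k)$ and $(x,l)$.
\end{lemma}

\begin{proof}
By \eqref{john}, $5\Delta_k^j(x)\subset B(x,r)$ for all $r\in I_k$. So if $j$ is not good, some coordinate of $x$ lies within $6d\,2^{-k}$ of the set $\frac j{2d+1}+2^{h-k}\Z$. Since $2d+1$ is odd, these sets are at mutual distance at least $2^{h-k}/(2d+1)>12d\,2^{-k}$. Thus each coordinate rules out at most one index.
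\end{proof}

\subsection{The square function}
Fix a lattice $\DD$. For $Q\in\DD^*$ define
$$\alpha_Q\nu:=\sup\frac1{\mu(K_N)}\bigg(\sum_{i=0}^N\big|\nu(K_i\setminus K_{i-1})-(m_{\wih Q}\nu)\,\mu(K_i\setminus K_{i-1})\big|^2\bigg)^{1/2},$$
where the supremum runs over all finite chains $K_0\subset\dots\subset K_N$ in $\KK(Q)$, and $K_{-1}:=\varnothing$. Most of our work concerns the sublinear operator
$$S\nu:=\bigg(\sum_{Q\in\DD^*}(\alpha_Q\nu)^2\chi_Q\bigg)^{1/2}.$$
The corresponding maximal operator is
$$\MM\nu(x):=\sup\{m_K|\nu|:\,x\in Q\in\DD^*,\ K\in\KK(Q)\}.$$
Bounding the $\ell^2$-norm by the $\ell^1$-norm, we see that
\begin{equation}\label{trivial}
\alpha_Q\nu\leq2\MM\nu(x)\quad\text{for all }x\in Q.
\end{equation}

\subsection{Auxiliary results}
Convexity enters the argument only through the following lemma.

\begin{lemma}\label{convex}
Let $P,Q\in\DD$ with $\ell(P)\leq\ell(Q)$, and let $K\supset5Q$ be convex. If $K\cap P^v\cap Q^v\neq\varnothing$ for some $v\in\Z^d$, then $3P\subset K$.
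\end{lemma}

\begin{proof}
Take $y\in K\cap P^v\cap Q^v$ and write
$$y=z_Q+\ell(Q)(v+e)=z_P+\ell(P)(v+e'),\qquad|e|_\infty,|e'|_\infty\leq1/2.$$
The homothety with center $y$ and ratio $\ell(P)/\ell(Q)$ maps $K$ into itself. It sends $5Q$ to the closed cube with side length $5\ell(P)$ and center $z_P+\ell(P)(e'-e)$, and this cube contains $3P$.
\end{proof}

The first consequence is a case of Morse's theorem \cite{Morse}, whose short proof we include.

\begin{lemma}\label{maximal}
We have $[\MM]_p\lesssim1$ for $1\leq p<\infty$.
\end{lemma}

\begin{proof}
Take finitely many pairs $(Q,K)$ with $K\in\KK(Q)$ and $|\nu|(K)>t\mu(K)$. Go through them in order of non-increasing $\ell(Q)$, and keep a pair unless its cube is contained in the convex set of a pair already kept. The convex sets which are kept cover all the cubes. By Lemma \ref{convex}, given $y$ and $v$, at most one of the pairs kept satisfies $y\in K\cap Q^v$. So these sets have overlap at most $\#V$, and the union of the cubes has measure at most $\#V\|\nu\|/t$. This proves the case $p=1$. The rest follows by interpolation with the trivial $L^\infty(\mu)$ bound.
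\end{proof}

For a bounded Borel set $K$, consider the family of cubes of Whitney type
$$\Wh(K):=\{P\in\DD^*:\,3P\subset K,\ \wih P\not\subset K\}.$$

\begin{lemma}[Annuli estimate]\label{annuli}
Let $\FF\subset\DD^*$ be finite, and let $K_P\in\KK(P)$ for each $P\in\FF$. Then
$$\int\bigg(\sum_{P\in\FF\cap\Wh(K)}\frac{\mu(P)}{\mu(K_P)}\,\chi_{K_P}\bigg)^3d\mu\lesssim\mu(K).$$
\end{lemma}

\begin{proof}
If $x\in P\in\Wh(K)$, the $|\cdot|_\infty$-distance from $x$ to $\R^d\setminus K$ lies between $\ell(P)$ and $2^h\ell(P)$. Hence the cubes of $\Wh(K)$ have overlap at most $h+1$. The integral of the sum in the statement against a function $g\geq0$ is therefore
$$\sum_{P\in\FF\cap\Wh(K)}\mu(P)\,m_{K_P}g\leq(h+1)\int_K\MM g\,d\mu\lesssim\mu(K)^{1/3}\|g\|_{3/2},$$
by Lemma \ref{maximal}. We conclude by duality.
\end{proof}

Since our $L^2$ estimates hold for all measures, weak type estimates will follow from a change of measure. Given a positive $\nu\in M(\R^d)$, put
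\begin{equation}\label{change}
\wit\mu:=\mu+\nu,\qquad g:=\frac{d\nu}{d\wit\mu},\qquad\text{so that}\quad0\leq g\leq1\quad\text{and}\quad\int g^2\,d\wit\mu\leq\|\nu\|.
\end{equation}
A tilde will indicate that an object is defined with respect to $\wit\mu$.

\begin{theorem}\label{martingale}
We have $[\WW_\rho\circ\EE]_p\lesssim1$ for $\rho\geq2$ and $1\leq p<\infty$.
\end{theorem}

For $p>1$ this is L\'epingle's inequality \cite{Lepingle} if $\rho>2$, and the jump inequality of Pisier and Xu \cite{PX} and Bourgain \cite{Bourgain} if $\rho=2$. Both hold for arbitrary filtrations (see \cite{MSZ}). Let us deduce the case $p=1$ in the form needed here. By homogeneity, the Jordan decomposition and the inequality $N_\lambda(a+b)\leq N_{\lambda/2}(a)+N_{\lambda/2}(b)$, it is enough to estimate $\mu(\{(\WW_\rho\circ\EE)\nu>1\})$ for $\nu\geq0$. With the notation \eqref{change}, $E_k\nu=\phi(\wit E_kg)$, where $\phi(s):=s/(1-s)$. Outside a set of $\mu$-measure at most $\|\nu\|$ we have $E_k\nu\leq1$, that is, $\wit E_kg\leq1/2$, for all $k$. As $\phi$ is $4$-Lipschitz on $[0,1/2]$, at those points $(\WW_\rho\circ\EE)\nu\leq4(\WW_\rho\circ\wit\EE)g$, with $\lambda/4$ on the right if $\rho=2$. It remains to apply Chebyshev's inequality and the $L^2(\wit\mu)$ estimate.

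\section{$S:L^2(\mu)\to L^2(\mu)$ is a bounded operator}\label{secL2}

\begin{theorem}\label{L2}
For every Radon measure $\mu$ and every lattice, $\|Sf\|_2\lesssim\|f\|_2$.
\end{theorem}

\begin{proof}
Fix a finite family $\FF\subset\DD^*$ and, for each $Q\in\FF$, a finite chain $K_{Q,0}\subset K_{Q,1}\subset\cdots$ in $\KK(Q)$ with largest element $K_Q$. Set $K_{Q,-1}:=\varnothing$,
$$U_{Q,i}:=K_{Q,i}\setminus K_{Q,i-1}\qquad\text{and}\qquad\sigma_Q:=\frac{\mu(Q)}{\mu(K_Q)}\leq1.$$
We refer to the sets $U_{Q,i}$ as annuli. Write $f_k:=E_kf$ and $f_\infty:=f$, so that $f_k\to f_\infty$ almost everywhere and in $L^2(\mu)$. As $f_{k_Q-h}=m_{\wih Q}f$ on $\wih Q$, we must show that
\begin{equation}\label{goal}
\sum_{Q\in\FF}\frac{\sigma_Q}{\mu(K_Q)}\sum_i\bigg|\int_{U_{Q,i}}(f-f_{k_Q-h})\,d\mu\bigg|^2\lesssim\|f\|_2^2.
\end{equation}
Split the integrand as $(f-f_{k_Q})+(f_{k_Q}-f_{k_Q-h})$. By the Cauchy-Schwarz inequality and the orthogonality of martingale differences, the second term contributes at most a constant times
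$$\sum_{Q\in\FF}\int_{\wih Q}|f_{k_Q}-f_{k_Q-h}|^2\,d\mu\leq2^{hd}\sum_{k\geq h}\|f_k-f_{k-h}\|_2^2\lesssim\|f\|_2^2.$$

In the first term, only the cubes which cross the boundary of an annulus matter. To express this, for $y\in U_{Q,i}$ let $\tau_Q(y)$ be the least $k\geq k_Q$ such that $\Delta_k(y)\subset U_{Q,i}$, with $\tau_Q(y):=\infty$ if there is none. For finite $k$, the set $\{y\in U_{Q,i}:\tau_Q(y)=k\}$ is a union of cubes of $\DD_k$, so $f$ and $f_k$ have the same integral on it. Hence
\begin{equation}\label{boundary}
\bigg|\int_{U_{Q,i}}(f-f_{k_Q})\,d\mu\bigg|\leq\int_{U_{Q,i}}\delta_Q\,d\mu,\qquad\delta_Q(y):=|f_{\tau_Q(y)}(y)-f_{k_Q}(y)|.
\end{equation}
The increment $\delta_Q(y)$ involves the generations in
$$J_Q(y):=\{k\in\Z:\,k_Q\leq k<\tau_Q(y)\}.$$
For a given $y$, these intervals may overlap heavily. We measure their overlap as follows. For $v\in V$ let
$$\FF_v(y):=\{P\in\FF:\,y\in K_P\cap P^v,\ J_P(y)\neq\varnothing\},$$
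and for $y\in K_Q\cap Q^v$ set
$$\omega_Q(y):=\sum_{P\in\FF_v(y):\,k_P\in J_Q(y)}\sigma_P.$$
This defines $\omega_Q$ on the whole of $K_Q$.

\begin{claim}\label{claim1}
For all $Q\in\FF$ and all $i$, we have $\int_{U_{Q,i}}(1+\omega_Q)^3\,d\mu\lesssim\mu(K_Q)$.
\end{claim}

\begin{claim}\label{claim2}
For each $v\in V$,
$$\int\sum_{Q\in\FF_v(y)}\frac{\sigma_Q\,\delta_Q(y)^2}{(1+\omega_Q(y))^3}\,d\mu(y)\lesssim\|f\|_2^2.$$
\end{claim}

Both claims are proved below. By the Cauchy-Schwarz inequality and Claim \ref{claim1},
$$\bigg(\int_{U_{Q,i}}\delta_Q\,d\mu\bigg)^2\lesssim\mu(K_Q)\int_{U_{Q,i}}\frac{\delta_Q^2}{(1+\omega_Q)^3}\,d\mu.$$
The annuli $U_{Q,i}$ form a partition of $K_Q$, and $\delta_Q(y)=0$ when $J_Q(y)$ is empty. Therefore
$$\sum_{Q\in\FF}\frac{\sigma_Q}{\mu(K_Q)}\sum_i\bigg(\int_{U_{Q,i}}\delta_Q\,d\mu\bigg)^2\lesssim\sum_{v\in V}\int\sum_{Q\in\FF_v(y)}\frac{\sigma_Q\,\delta_Q(y)^2}{(1+\omega_Q(y))^3}\,d\mu(y).$$
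Together with \eqref{boundary} and Claim \ref{claim2}, this gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim1}]
Let $y\in U_{Q,i}\cap Q^v$, and let $P$ be a cube in the sum which defines $\omega_Q(y)$. Then $P^v=\Delta_{k_P}(y)\subset Q^v$. Also $P^v\subset\wih P$, because $y\in K_P\subset\wih P$. Since $k_Q\leq k_P<\tau_Q(y)$, the cube $P^v$ is not contained in $U_{Q,i}$. Thus, for $K=K_{Q,i}$ or for $K=K_{Q,i-1}$, it meets both $K$ and $\R^d\setminus K$. Lemma \ref{convex} gives $3P\subset K$, and so $P\in\Wh(K)$. We have shown that
$$\omega_Q\leq\sum_{P\in\FF\cap\Wh(K_{Q,i})}\sigma_P\chi_{K_P}+\sum_{P\in\FF\cap\Wh(K_{Q,i-1})}\sigma_P\chi_{K_P}\quad\text{on }U_{Q,i},$$
and the claim follows from Lemma \ref{annuli}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim2}]
We first construct the corona decomposition. Set $t_0:=0$. Given $t_l(y)$, let $t_{l+1}(y)$ be the least integer $k>t_l(y)$ such that
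\begin{equation}\label{stop}
\sum_{P\in\FF_v(y):\,J_P(y)\subset[t_l(y),k)}\sigma_P\geq1,
\end{equation}
with $t_{l+1}(y):=\infty$ if there is no such integer. Since $\FF$ is finite, $t_l\equiv\infty$ for $l>\#\FF$.

Suppose that $P\in\FF_v(y)$ and $\tau_P(y)\leq k$. Then $\Delta_k(y)$ is contained in $P^v$ and in one annulus $U_{P,i}$, and for every $y'\in\Delta_k(y)$ we have $P\in\FF_v(y')$ and $J_P(y')=J_P(y)$. By induction on $l$, it follows that $\{t_l=k\}$ is a union of cubes of $\DD_k$. So the $t_l$ are stopping times, and they cut $\DD$ into trees. The oscillation of the martingale along these trees is
$$O_l(y):=\sup_{t_l(y)\leq k\leq t_{l+1}(y)}|f_k(y)-f_{t_l(y)}(y)|.$$
Doob's inequality for the martingale $\{f_{\min(k,t_{l+1})}-f_{\min(k,t_l)}\}_k$ and the orthogonality of the functions $f_{t_{l+1}}-f_{t_l}$ give
\begin{equation}\label{doob}
\sum_l\|O_l\|_2^2\leq4\sum_l\|f_{t_{l+1}}-f_{t_l}\|_2^2\leq4\|f\|_2^2.
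\end{equation}

Now fix $y$ and drop it from the notation. We call the non-empty sets $[t_l,t_{l+1})\cap\Z$ \emph{blocks}, and we call $\sigma_Q$ the \emph{weight} of $Q$. For $s\geq1$, let $\GG_s:=\{Q\in\FF_v:\omega_Q\leq s\}$. This family has three properties.

\smallskip
$(i)$ \emph{For each integer $k$, the cubes $Q\in\GG_s$ with $k\in J_Q$ have total weight at most $s$.} Among these cubes, pick $Q$ with $k_Q$ minimal. Each $P$ among them satisfies $k_P\in[k_Q,k]\cap\Z\subset J_Q$, so the total weight is at most $\omega_Q\leq s$.

\smallskip
$(ii)$ \emph{The cubes $Q\in\GG_s$ for which $J_Q$ meets a given block $[t_l,t_{l+1})$ have total weight at most $2s+1$.} Let $b:=t_{l+1}-1$ if $t_{l+1}<\infty$. Otherwise, let $b$ be an integer larger than $t_l$ and than all the $k_P$ with $P\in\FF$. If $J_Q$ meets the block, then it contains $t_l$, or it contains $b$, or it is contained in $[t_l,b)$. By $(i)$, the first two cases have total weight at most $2s$. The third has total weight less than $1$, because \eqref{stop} fails for $k=b$.

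\smallskip
$(iii)$ \emph{If $Q\in\GG_s$, then $J_Q$ meets at most $s+2$ blocks.} Apart from the first and the last, the blocks which meet $J_Q$ are finite and contained in $J_Q$. By \eqref{stop}, each of these contributes at least $1$ to $\omega_Q$.

\smallskip
Splitting $J_Q$ into its intersections with the blocks, we get $\delta_Q\leq2\sum_lO_l$, where the sum is over the blocks which meet $J_Q$. Hence, by $(iii)$, the Cauchy-Schwarz inequality and $(ii)$,
$$\sum_{Q\in\GG_s}\sigma_Q\delta_Q^2\leq4(s+2)(2s+1)\sum_lO_l^2.$$
Consequently,
$$\sum_{Q\in\FF_v}\frac{\sigma_Q\delta_Q^2}{(1+\omega_Q)^3}\lesssim\sum_{j\geq0}2^{-3j}\sum_{Q\in\GG_{2^j}}\sigma_Q\delta_Q^2\lesssim\sum_lO_l^2.$$
We finish by integrating in $y$ and using \eqref{doob}.
\end{proof}

\section{$S:M(\R^d)\to L^{1,\infty}(\mu)$ and $S:L^p(\mu)\to L^p(\mu)$ are bounded operators}

\begin{theorem}\label{Lp}
For every Radon measure $\mu$, every lattice and $1\leq p<\infty$, we have $[S]_p\lesssim1$.
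\end{theorem}

\begin{proof}
Consider first $p=1$. It suffices to show that $\mu(\{S\nu>1\})\lesssim\|\nu\|$ for $\nu\geq0$. Let $\wit\mu$ and $g$ be as in \eqref{change}. Given $Q\in\DD^*$, put $b:=m_{\wih Q}\nu$. Then $\wit m_{\wih Q}g=b/(1+b)$, and for every bounded Borel set $U$,
$$\nu(U)-b\mu(U)=(1+b)\int_U(g-\wit m_{\wih Q}g)\,d\wit\mu.$$
Suppose that $x\in Q$, $\MM\nu(x)\leq1$ and $\KK(Q)\neq\varnothing$. Then $b\leq1$ and $\wit\mu(K)\leq2\mu(K)$ for all $K\in\KK(Q)$, so $\alpha_Q\nu\leq4\wit\alpha_Qg$. Thus $S\nu\leq4\wit Sg$ on $\{\MM\nu\leq1\}$. By Lemma \ref{maximal} and Theorem \ref{L2} applied to $\wit\mu$,
$$\mu(\{S\nu>1\})\leq\mu(\{\MM\nu>1\})+16\int(\wit Sg)^2\,d\wit\mu\lesssim\|\nu\|.$$
The Marcinkiewicz theorem now covers the range $1<p<2$.

For $p>2$ we follow an argument of Garsia \cite{Garsia}. Let $\FF\subset\DD^*$ be finite, and set
$$F:=\sum_{Q\in\FF}(\alpha_Qf)^2\chi_Q,\qquad F_0:=4h(\MM f)^2,\qquad q:=p/2>1.$$
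Given $t>0$, the set $\{F>t\}$ is the disjoint union of the maximal cubes $P\in\DD$ for which $\sum_{Q\in\FF:\,Q\supset P}(\alpha_Qf)^2>t$. Fix such a cube $P$ and $x\in P$. The cubes $Q\supsetneq P$ contribute at most $t$ to $F(x)$. By \eqref{trivial}, those with $k_P\leq k_Q<k_P+h$ contribute at most $F_0(x)$. The remaining cubes containing $x$ satisfy $\wih Q\subset P$, and so $\alpha_Qf=\alpha_Q(f\chi_P)$. Hence $F\leq t+F_0+S(f\chi_P)^2$ on $P$, and Theorem \ref{L2} yields
$$\int(F-F_0-t)_+\,d\mu\lesssim\int_{\{F>t\}}f^2\,d\mu.$$
Multiplying by $t^{q-2}$ and integrating over $t>0$, we obtain
$$\int(F-F_0)_+^q\,d\mu\lesssim\int f^2F^{q-1}\,d\mu\leq\|f\|_p^2\,\|F\|_q^{q-1}.$$
Since $\|F\|_q$ is finite and $\|F_0\|_q\lesssim\|f\|_p^2$, this gives $\|F\|_q\lesssim\|f\|_p^2$. Finally, let $\FF$ increase to $\DD^*$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{secmain}

By a dilation and monotone convergence, in $(a)$ and $(c)$ we may restrict the radii to $\bigcup_{k\geq h}I_k$. In $(b)$, a dilation turns $[1,R]$ into an interval covered by $n$ of the intervals $I_k$ with $k\geq h$, where $2\leq n\leq\log_2R+2$. Let $\nu=f\mu$ with $f\in L^p(\mu)$ if $p>1$, and let $\nu\in M(\R^d)$ if $p=1$. Fix $x\in\supp\mu$ outside the null cubes of the lattices $\DD^j$, and write
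$$a_r:=A_r\nu(x),\qquad e_k:=\max_j\alpha_{\Delta_k^j(x)}\nu,\qquad G:=\bigg(\sum_{k\geq h}e_k^2\bigg)^{1/2}\leq\sum_{j=0}^{2d}S^j\nu(x).$$

We begin with the long variation. If $j$ is good for $(x,k)$, then chains consisting of a single ball show that
\begin{equation}\label{close}
|a_r-E^j_{k-h}\nu(x)|\leq e_k\quad\text{for all }r\in I_k.
\end{equation}
In particular $|a_r-a_s|\leq2e_k$ for $r,s\in I_k$. By Lemma \ref{shift}, we also have
\begin{equation}\label{long}
|a_r-a_s|\leq e_k+e_l+\max_j|E^j_{k-h}\nu(x)-E^j_{l-h}\nu(x)|\quad\text{for }r\in I_k,\ s\in I_l.
\end{equation}
Given $s_1<r_1\leq s_2<r_2\leq\cdots$, call a pair $(s_i,r_i)$ \emph{long} if its members lie in different intervals $I_k$. Each $I_k$ contains members of at most two long pairs. Applying \eqref{long} to the long pairs, for every set of radii $\Sigma$ we get
\begin{equation}\label{split}
\WW_\rho^\Sigma(a)\lesssim\bigg(\sum_k\VV_\rho^{\Sigma\cap I_k}(a)^\rho\bigg)^{1/\rho}+G+\sum_{j=0}^{2d}(\WW_\rho\circ\EE^j)\nu(x).
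\end{equation}
When $\rho=2$, the last sum is taken with $\lambda/2$ in place of $\lambda$. Indeed, at most $16G^2/\lambda^2$ long pairs have $e_k+e_l\geq\lambda/2$, and any other long $\lambda$-jump produces a $\lambda/2$-jump of one of the martingales. The last two terms in \eqref{split} do not depend on $\Sigma$, and they are controlled by Theorems \ref{Lp} and \ref{martingale}. If $\Sigma$ is lacunary, the first term vanishes. This proves $(a)$.

For the short variation, we will show that if $\Sigma\subset I_k$, $D\geq2$ and $\mu(B(x,r))\leq D\mu(B(x,s))$ for all $r,s\in\Sigma$, then
\begin{equation}\label{short}
\VV_\rho^\Sigma(a)\lesssim(\log D)^{1/\rho}e_k.
\end{equation}
Let $K_0\subset\dots\subset K_N$ be balls centered at $x$, with radii in $I_k$, such that $\mu(K_N)\leq2\mu(K_0)$. Put $U_i:=K_i\setminus K_{i-1}$ for $i\geq1$. For any real Radon measure $\eta$,
\begin{equation}\label{identity}
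m_{K_i}\eta-m_{K_{i-1}}\eta=\frac{\eta(U_i)}{\mu(K_i)}-\frac{\mu(U_i)}{\mu(K_i)}\,m_{K_{i-1}}\eta,\qquad\text{and}\qquad\sum_{i=1}^N\frac{\mu(U_i)}{\mu(K_i)}\leq1.
\end{equation}
Choose $j$ good for $(x,k)$ and $\eta:=\nu-E^j_{k-h}\nu(x)\,\mu$. The left side of the identity is then $m_{K_i}\nu-m_{K_{i-1}}\nu$. On the right side, the first terms have $\ell^2$-norm at most $2e_k$, and by \eqref{close} the second terms have $\ell^1$-norm at most $e_k$. So the $2$-variation of $a$ is at most $3e_k$ on each subinterval of $I_k$ where $\lfloor\log_2\mu(B(x,r))\rfloor$ is constant. The set $\Sigma$ is covered by at most $\log_2D+2$ such intervals, and an increment from one of them to another is at most $2e_k$. This proves \eqref{short}. Under \eqref{doubling} we can take $\Sigma=I_k$, and then $(c)$ follows from \eqref{split}.

To prove $(b)$, put $D:=n^p$, and let $\gamma:=|f|^p\mu$ if $p>1$ and $\gamma:=|\nu|$ if $p=1$. For a fixed $k$, the cube $Q:=\Delta_k^0(x)$ satisfies $Q\subset B(x,r)\subset13dQ$ for all $r\in I_k$. Split $I_k$ into the consecutive intervals
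\begin{align*}
\Sigma_0&:=\{r\in I_k:\,\mu(B(x,r))\leq D\mu(Q)\},\\
\Sigma_i&:=\{r\in I_k:\,2^{i-1}D\mu(Q)<\mu(B(x,r))\leq2^iD\mu(Q)\},\qquad i\geq1.
\end{align*}
The estimate \eqref{short} applies to $\Sigma_0$. For $i\geq1$, H\"older's inequality gives
$$\sup_{r\in\Sigma_i}A_r|\nu|(x)\leq2^{-(i-1)/p}\,b_k(x),\qquad\text{where }b_k(x):=\bigg(\frac{\gamma(13dQ)}{D\mu(Q)}\bigg)^{1/p}.$$
By \eqref{identity} with $\eta=\nu$, $\VV_1^{\Sigma_i}(a)$ is at most three times this supremum, and $|a_r|$ is bounded on $\Sigma_i$ by the same supremum. Summing over $i\geq1$, we get $\VV_1^{I_k\setminus\Sigma_0}(a)\lesssim b_k(x)$. An increment from $\Sigma_0$ to $I_k\setminus\Sigma_0$ is at most $2e_k$, and so
$$\VV_\rho^{I_k}(a)\lesssim(\log n)^{1/\rho}e_k+b_k(x).$$
Thus the first term on the right side of \eqref{split} is at most a constant times $(\log n)^{1/\rho}G+\sum_kb_k(x)$, where the sum has $n$ terms. The cubes $13dQ$ with $Q\in\DD^0_k$ have bounded overlap, whence $\|b_k\|_p\lesssim(\|\gamma\|/D)^{1/p}=\|\gamma\|^{1/p}/n$. Therefore $\|\sum_kb_k\|_p\lesssim\|\gamma\|^{1/p}$, and $(b)$ follows.\qed

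\section{The proof of Theorem \ref{sharp}}\label{secsharp}

The examples consist of points which approach the origin geometrically. Near the origin, a ball centered at one of them and almost reaching the origin looks like a half-plane. We choose the slopes of these half-planes so that they cut the remaining points in oscillating proportions.

Let $L\geq2$ and $n:=4^L$. Write each integer $0\leq t<n$ in base four as $t=\sum_{i=0}^{L-1}t_i4^i$, and set
$$\theta_t:=\sum_{i=0}^{L-1}(-1)^it_i4^i.$$
Then $|\theta_t|<n$. If $u>t$ and $i$ is the highest position where their digits differ, then $\theta_u-\theta_t$ is non-zero and has sign $(-1)^i$, since the lower digits contribute at most $4^i-1$ in absolute value.

\begin{claim}\label{claim3}
Suppose that the unit ball is not a polytope. There are $2n$ distinct points $x_t,y_t$, $0\leq t<n$, and radii $r_{t,s}$, $t\leq s<n$, increasing in $s$, such that those of the points which lie in $B(x_t,r_{t,s})$ are exactly
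$$\{x_u:\,t\leq u\leq s\}\cup\{y_u:\,t\leq u\leq s,\ \theta_u<\theta_t\}.$$
For the Euclidean norm, the points can be taken in $\Z^d$ and the radii in $[1,(100n^2)^{n+1}]$.
\end{claim}

Assuming the claim, let $\mu$ be the counting measure on these points and let $Y:=\{y_0,\dots,y_{n-1}\}$. Then
$$A_{r_{t,s}}\chi_Y(x_t)=\frac{q(t,s)}{1+q(t,s)},$$
where $q(t,s)$ is the proportion of integers $u\in[t,s]$ with $\theta_u<\theta_t$. Fix $t$, and let $s_i$ be the largest integer which has the same digits as $t$ in the positions above $i$. Suppose that $t_i=0$. Then $[t,s_i]$ contains at most $4^{i+1}$ integers, and $3\cdot4^i$ of them differ from $t$ in position $i$. So $q(t,s_i)\geq3/4$ if $i$ is odd, and $q(t,s_i)\leq1/4$ if $i$ is even. The corresponding average is at least $3/7$ in the first case and at most $1/5$ in the second.

It follows that $A_r\chi_Y(x_t)$ makes at least
$$Z(t):=\#\{0\leq i\leq L-2:\,t_i=t_{i+1}=0\}$$
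jumps of size greater than $1/5$. Since $Z\leq L-1$ and the mean of $Z$ is $(L-1)/16$, we have $Z(t)\geq(L-1)/32$ for at least $n/32$ values of $t$. Hence, if $\Sigma$ contains all the radii $r_{t,s}$,
\begin{equation}\label{lower}
\mu\bigg(\bigg\{(\WW^\Sigma_\rho\circ\AAA)\chi_Y\geq\frac15\Big(\frac{L-1}{32}\Big)^{1/\rho}\bigg\}\bigg)\geq\frac{\|\mu\|}{64}.
\end{equation}
Here $\lambda=1/5$ if $\rho=2$; by homogeneity, the operator bounds do not depend on $\lambda$. Thus $[\WW_\rho^\Sigma\circ\AAA]_p\geq cL^{1/\rho}$ for all $1\leq p<\infty$.

Part $(a)$ follows by taking $L$ maximal with $(100n^2)^{n+1}\leq R$. The measure $\mu$ satisfies \eqref{doubling} with constant $2n$, so the first assertion in $(b)$ follows by taking $L$ maximal with $2n\leq D$. For the last assertion, consider the examples with $L=2^{j^2}$, $j\geq1$, and normalize the $j$-th one to have mass $2^{-j}$. Translate them so far apart that none of the balls used in one example meets another example, and add them up. Since $2^{j^2/\rho-j}\to\infty$, the conclusion follows from \eqref{lower}. Only the claim remains to be proved.

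\begin{proof}[Proof of Claim \ref{claim3}]
The points will be
$$x_t:=M^{n-t}a_t,\qquad y_t:=M^{n-t}b_t,$$
for a large number $M$ and suitable vectors $a_t,b_t$ in a plane.

In the Euclidean case we work in $\R^2\subset\R^d$ and take
$$a_t:=(\theta_t,n),\qquad b_t:=(2n,-2\theta_t-1),\qquad M:=100n^2,\qquad r_{t,s}^2:=|x_t|^2-M^{2n-t-s}.$$
These vectors have lengths in $[n,3n]$, and
$$a_t\cdot a_u\geq1,\qquad a_t\cdot b_u=n(2\theta_t-2\theta_u-1).$$
So the points are distinct and the radii lie in the required interval. If $z=M^{n-u}e$ with $e\in\{a_u,b_u\}$, then expanding $|x_t-z|^2$ shows that $z\in B(x_t,r_{t,s})$ if and only if
\begin{equation}\label{member}
2\,a_t\cdot e-M^{t-u}|e|^2\geq M^{u-s}.
\end{equation}
The left side is negative if $u<t$, and also if $e=b_u$ and $\theta_u\geq\theta_t$. In all other cases it lies in $[1,18n^2]$, and then \eqref{member} holds exactly when $u\leq s$.

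Suppose now only that the unit ball is not a polytope. By a theorem of Klee \cite{Klee}, its section by some two-dimensional subspace is not a polygon, and we work in that subspace. A planar convex body is the intersection of its supporting half-planes at smooth boundary points. Hence the norm has infinitely many different differentials. By compactness, we can find unit vectors $a_0,\dots,a_{n-1}$, at mutual distances less than $1$, at which the norm has distinct differentials $\varphi_0,\dots,\varphi_{n-1}$. These functionals have norm one, and $\varphi_t(a_u)\geq1-|a_t-a_u|>0$.

Let $a$ be one of the chosen vectors and let $b$ be linearly independent of $a$. The numbers $\kappa_t:=\varphi_t(b)/\varphi_t(a)$ are distinct, and after relabelling they are ordered like the $\theta_t$. Put $b_u:=b-(\kappa_u+\varepsilon)a$, with $\varepsilon>0$ small. Then $\varphi_t(b_u)$ is positive if $\theta_u<\theta_t$ and negative otherwise. Set $r_{t,s}:=M^{n-t}-M^{n-s-1/2}$. For large $M$ the points are distinct, and those with index $u<t$ lie outside $B(x_t,M^{n-t})$. So does $y_t$, because $|x_t-y_t|\geq\varphi_t(x_t-y_t)>M^{n-t}$. For $u>t$ and $e\in\{a_u,b_u\}$,
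$$|x_t-M^{n-u}e|=M^{n-t}-M^{n-u}\big(\varphi_t(e)+o(1)\big)\quad\text{as }M\to\infty.$$
For large $M$, this is at most $r_{t,s}$ exactly when $\varphi_t(e)>0$ and $u\leq s$.
\end{proof}

\section{The proof of Corollary \ref{ergodic}}

We use Calder\'on's transference argument \cite{Calderon}, with a different measure on each orbit. Recall that $\int w_u\,\psi\circ T^u\,d\pi=\int\psi\,d\pi$ for $\psi\geq0$, and that $w_{u+v}=w_u\cdot(w_v\circ T^u)$ almost everywhere. Fix $R$ and $N$, let $\Lambda_N:=\Z^d\cap B(0,N)$, and for $\xi\in X$ set
$$\mu_\xi:=\sum_{u\in\Z^d}w_u(\xi)\,\delta_u,\qquad f_\xi(u):=f(T^u\xi)\,\chi_{\Lambda_{N+R}}(u),$$
where $\delta_u$ is the Dirac mass at $u$. For almost every $\xi$, all $u\in\Lambda_N$ and all $r\leq R$, the number $H_rf(T^u\xi)$ equals the average $A_rf_\xi(u)$ with respect to $\mu_\xi$.

Let $\Phi$ be either $\WW^{[1,R]}_\rho\circ\HH$, or $\WW_\rho^\lac\circ\HH$ with the radii restricted to $(0,R]$. Let $\kappa$ be the corresponding bound in Theorem \ref{main}, which is the same for all the measures $\mu_\xi$. For $1<p<\infty$,
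\begin{align*}
\#\Lambda_N\int(\Phi f)^p\,d\pi&=\int\sum_{u\in\Lambda_N}\Phi f(T^u\xi)^p\,w_u(\xi)\,d\pi(\xi)\\
&\leq\kappa^p\int\|f_\xi\|^p_{L^p(\mu_\xi)}\,d\pi(\xi)=\kappa^p\,\#\Lambda_{N+R}\int|f|^p\,d\pi.
\end{align*}
As $\#\Lambda_{N+R}/\#\Lambda_N\to1$ when $N\to\infty$, we get the $L^p(\pi)$ estimate. For $p=1$ the same computation applies, with $t\chi_{\{\Phi f>t\}}$ in place of $(\Phi f)^p$. In the lacunary case $\kappa$ does not depend on $R$, and we let $R\to\infty$.

For the lower bound, let $\Z^d$ act on itself by translations. Let $\pi$ be the sum of the Euclidean example $\mu$ from Section \ref{secsharp} and $\varepsilon$ times the counting measure on $\Z^d$. This action is non-singular, and $H_r$ is the ball average with respect to $\pi$. The proof of \eqref{lower} involves finitely many averages, and its jumps are strictly greater than $1/5$. So these jumps persist when $\varepsilon$ is small, and the lower bound $c(\log\log R)^{1/\rho}$ follows.\qed

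\end{document}
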